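\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}

\begin{document}

\title{The $1/N$ Expansion of the Quartic Tensor Model\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the $1/N$ expansion of all the cumulants of the quartic melonic tensor model of rank $D\ge3$ on the whole cut plane of the coupling, both sides of the cut included, with the single necessary exception of the critical point. The rest term of order $r$ is at most $C^{r+1}(r!)^{1/(D-1)}N^{-r}$, and the exponent $1/(D-1)$ is optimal. The critical point can be reached by analytic continuation at finite $N$, and we compute the double scaling limit of the continued two point function in every rank.

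We also show that, contrary to a conjecture of Gurau, the expansion is not Borel summable in $1/N$. Summability fails in every rank, at all small positive couplings outside a set of finite logarithmic measure.
\end{abstract}

\section{Introduction}

A tensor model is a probability measure on tensors with $D$ indices of size $N$, invariant under an independent unitary change of basis on each index. Its Feynman graphs are dual to $D$-dimensional triangulations and can be sorted by powers of $1/N$ \cite{expansion,uncoloring}. The leading, melonic, graphs form a convergent series whose singularity, at a negative coupling $\lambda_*$, defines a continuum limit \cite{critical}. These are statements about formal series in the coupling.

For the quartic melonic model, Gurau \cite{G} turned the $1/N$ expansion into a theorem about the measure. Using the Loop Vertex Expansion \cite{LVE}, he proved it for $\lambda=|\lambda|e^{\imath\varphi}$ in the cardioid $|\lambda|<\cos^2(\varphi/2)/(50D)$, with a rest term of the form $C^s s!\,N^{-s(D-2)}$. He left two problems open. The first is whether $\lambda_*=-1/(8D)$ can be reached by continuing the model itself, rather than the terms of its expansion. The second is his conjecture that the cumulants are Borel summable in $1/N$.

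Delepouve, Gurau and Rivasseau \cite{DGR} extended the uniform bounds of \cite{G} to arbitrary quartic interactions, again at small coupling. As recalled recently in \cite{Smith}, even the leading order bound on the cumulants has been available only in that regime. A variational version of the Loop Vertex Expansion addresses large couplings for the quartic matrix model \cite{Saz,Riv}. For the quartic vector model, Borel summability in $1/N$ was proved in \cite{FGPV}. Near $\lambda_*$, a double scaling limit was found for $D<6$ by summing the most singular graphs of each order \cite{DaGR,BGRT}.

In this paper we remove the restriction to small couplings and settle both problems.
\begin{itemize}
\item The $1/N$ expansion holds uniformly for $|\varphi|\le\pi$ and all $|\lambda|$, outside any neighborhood of $\lambda_*$. The factor $s!$ is replaced by $(s!)^{(D-2)/(D-1)}$, and this power is optimal.
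\item For large $N$ the partition function has no zero in $|\varphi|\le \pi$, so the continuation reaches $\lambda_*$. The double scaling limit is a square root for $D\le5$, as the graph computation predicts. For $D\ge6$ it is the logarithmic derivative of an Airy function.
\item The conjecture is false. At most small positive couplings the two point function is not Borel summable in $1/N$, nor in $1/N^{D-2}$.
\end{itemize}
We treat only the model of \cite{G}, not the other quartic interactions of \cite{DGR}. We do not decide summability in the variable $1/N^{D-1}$.

The proofs do not use tree expansions. We expand the intermediate fields around the melonic vacuum and separate their trace from their traceless part, a point of view taken from \cite{NDE,DG,BG}. A choice of contour controls the large fields. The small fields are treated by inverting the Schwinger--Dyson operator in a weighted algebra of traces, an idea used for matrices by Guionnet and Maurel-Segala \cite{GMS}. Our weights depend on $N$, and this gives the optimal exponent. What remains is a one dimensional integral, as in vector models \cite{DKO}. For the negative result we count exactly the graphs with one face of each color, starting from a formula of Br\'ezin and Hikami \cite{BH}, and carry this information from $\lambda=0$ to $\lambda>0$ by Jensen's formula.

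Section \ref{sec:pre} fixes the notation, section \ref{sec:model} states and discusses the theorems, and section \ref{sec:proofs} proves them.

\section{Prerequisites}\label{sec:pre}

Throughout, $D\ge3$ is fixed and
\[
\nu=D-1,\qquad M=N^{D-1},\qquad n=N^D .
\]

\subsection{Invariants and Cumulants}

A tensor is a vector $T\in\cH=(\bC^N)^{\otimes D}$. We write $\Tr$ for the trace on $\cH$ and its tensor powers, and $\tr$ for the \emph{normalized} trace on $\bC^N$. For a color $i\in\{1,\dots,D\}$, let $W_i$ be the $N\times N$ matrix obtained by tracing $TT^*$ over all the factors except the $i$-th.

A $D$-tuple $\vec\sigma$ of permutations of $k$ elements acts on $\cH^{\otimes k}$, with $\sigma_i$ permuting the $k$ factors of color $i$. Such a tuple is the same thing as a bipartite $D$-colored graph $\cB$ with $2k$ labelled vertices, and we denote the corresponding operator also by $\delta^{\cB}$. These operators are linearly independent for $N\ge k$. We write $C(\cB)$ for the number of connected components of $\cB$ and $C(\sigma)$ for the number of cycles of $\sigma$.

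For an invariant measure, the joint cumulants of $k$ entries of $T$ and $k$ entries of $\bar T$ are the matrix elements of an operator
\[
\sum_{\cB}N^{D-2k(D-1)-C(\cB)}\,K(\cB,N)\,\delta^{\cB}.
\]
This defines the \emph{rescaled cumulants} $K(\cB,N)$ of \cite{G}. For the graph $\cB^{(2)}$ with two vertices, $K(\cB^{(2)},N)$ is the mean of $\|T\|^2/N$. We call it the two point function.

\subsection{Gevrey Expansions and Borel Summability}

\begin{definition}
A sequence $(F_N)_{N\ge N_0}$ in a Banach space is {\bf regular} if there exist coefficients $f_m$ and a constant $C$ such that
\begin{equation}\label{eq:regular}
\Big\|F_N-\sum_{m<r}f_mN^{-m}\Big\|\le C^{r+1}(r!)^{1/\nu}N^{-r}\qquad\text{for all } r\ge0,\ N\ge N_0 .
\end{equation}
\end{definition}

For $a>0$, a series $\sum f_mN^{-m}$ is \emph{Borel summable in $1/N^a$} if $\sum f_m\zeta^m/\Gamma(1+m/a)$ converges near $0$ and continues analytically along $\zeta>0$ with a bound $Ce^{C\zeta^a}$. For $a=1$ this property is a consequence of the hypotheses of the Nevanlinna--Sokal theorem \cite{Sokal}, which serve as the definition in \cite{G}.

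\section{The Quartic Model on the Cut Plane}\label{sec:model}

The model is the probability measure with density proportional to
\[
e^{-MS(T)},\qquad S(T)=\|T\|^2+\lambda N\sum_{i=1}^D\tr W_i^2,\qquad\lambda>0 .
\]
Let $Z_N(\lambda)$ be its partition function, normalized by $Z_N(0)=1$. Rescaling $T$ by $\lambda^{-1/4}$ shows that $Z_N$ and the unnormalized moments continue to the Riemann surface of $\log\lambda$. The cumulants therefore continue wherever $Z_N\neq0$. We work on
\[
\bS=\{\lambda\neq0:\ |\arg\lambda|\le\pi\},
\]
where the two sides of the negative axis are distinct. Put
\[
\lambda_*=-\frac1{8D},\qquad \mu=1+8D\lambda,\qquad G=\frac{2}{1+\sqrt\mu},\qquad\kappa=1-G=2D\lambda G^2 .
\]
For $\lambda\in\bS$ we have $0<|\kappa|\le1$ and $|\arg\kappa|\le\pi$, and $\kappa\to-1$ exactly when $\lambda\to\lambda_*$.

We use two results of \cite{G}, both only for sufficiently small $\lambda>0$:
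\begin{itemize}
\item[(G1)] every $K(\cB,N)$ is bounded as $N\to\infty$;
\item[(G2)] the rest of order $r$ of its Taylor expansion at $\lambda=0$ is at most $C_r\lambda^r$, with $C_r$ independent of $N$.
\end{itemize}

\begin{theorem}[The $1/N$ expansion]\label{thm:main}
Let $\cB$ have $2k$ vertices. There exist functions $K_m(\cB,\lambda)$, holomorphic on $\bC\setminus(-\infty,\lambda_*]$ and continuous up to each side of $(-\infty,\lambda_*)$, with the following property. For every $\varepsilon>0$ there are $C$ and $N_0$ such that, for all $\lambda\in\bS$ with $|\lambda-\lambda_*|\ge\varepsilon$, all $N\ge N_0$ and all $r\ge0$, we have $Z_N(\lambda)\ne0$ and
\[
\Big|K(\cB,N)-\sum_{m<r}\frac{K_m(\cB,\lambda)}{N^{m}}\Big|\le |G|^k\,C^{r+1}\,\frac{(r!)^{1/(D-1)}}{N^{r}} .
\]
Moreover $K_0(\cB^{(2)},\lambda)=G$.
\end{theorem}

The comparison with \cite{G} is obtained by taking $r=s(D-2)$. Our constants are uniform as $\lambda\to0$, as $\lambda\to\infty$ and up to the negative axis. Unlike \cite{G}, we do not track the order of vanishing of the rest at $\lambda=0$.

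The universality theorem \cite{univ} states that an invariant random tensor with bounded rescaled cumulants and a convergent two point function converges in distribution to a Gaussian tensor. Hence:

\begin{corollary}[Universality at all couplings]
For every $\lambda>0$ the model converges in distribution, in the sense of \cite{univ}, to a Gaussian tensor of covariance $G$.
\end{corollary}

At the critical point it suffices, by complex conjugation, to consider the upper side of the cut. Let
\[
\cR(x)=\frac{d}{dx}\log\Ai\big(e^{-2\pi\imath/3}x\big).
\]
The zeros of $\Ai$ and $\Ai'$ are negative, so $\cR$ has neither zeros nor poles in the closed sector $-\pi/6\le\arg x\le7\pi/6$. In this sector $\cR(x)\sim\sqrt x$ at infinity.

\begin{theorem}[The critical point]\label{thm:crit}
For $N\ge N_0(D)$ the function $Z_N$ has no zero on $\bS$. There are real numbers $\mu_N\sim\frac{D}{D-1}N^{2-D}$ such that, when $N\to\infty$ and $\mu\to0$ in any manner with $0<\arg\lambda\le\pi$,
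\begin{equation}\label{eq:crit}
K(\cB^{(2)},N)=2-\big(2+o(1)\big)N^{-D/3}\,\cR\big(N^{2D/3}(\mu-\mu_N)\big)+O\big(|\mu|+N^{2-D}\big).
\end{equation}
\end{theorem}

Thus the two point function tends to $G$ uniformly on all of $\bS$. The critical point is displaced by an amount of order $N^{2-D}$ and rounded off on the scale $N^{-2D/3}$. The two scales cross at $D=6$, and \eqref{eq:crit} gives at once:

\begin{corollary}[Double scaling]
Fix $x$ with $\Im x\ge0$. Then
\begin{align*}
N^{D/2-1}\big(2-K(\cB^{(2)},N)\big)&\to2\sqrt{x-\tfrac D{D-1}} &&\text{if } D\le5,\ \mu=xN^{2-D},\\
N^{D/3}\big(2-K(\cB^{(2)},N)\big)&\to2\,\cR\big(x-\tfrac65\delta_{D,6}\big)&&\text{if } D\ge6,\ \mu=xN^{-2D/3}.
\end{align*}
\end{corollary}

At $\lambda_*$ the correction to $G$ is therefore much larger than its size $O(N^{2-D})$ elsewhere, so one cannot take $\varepsilon=0$ in Theorem \ref{thm:main}.

We turn to large orders. Abbreviate $K_m(\lambda)=K_m(\cB^{(2)},\lambda)$ and set
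\[
\hat K_a(\zeta,\lambda)=\sum_{m\ge0}\frac{K_m(\lambda)\,\zeta^m}{\Gamma(1+m/a)} .
\]

\begin{theorem}[Optimality]\label{thm:opt}
For all $\lambda\in\bC\setminus(-\infty,\lambda_*]$ outside a set of logarithmic capacity zero, and in particular for almost every $\lambda>0$,
\[
\limsup_{m\to\infty}\Big(\frac{|K_m(\lambda)|}{(m!)^{1/(D-1)}}\Big)^{1/m}>0 .
\]
\end{theorem}

For these couplings $\hat K_a$ has radius of convergence zero if $a>\nu$. If $a<\nu$ it is entire by Theorem \ref{thm:main}, but it grows too fast.

\begin{theorem}[Failure of Borel summability]\label{thm:borel}
Let $0<a<\nu$. There is a set $\mathcal E_a\subset(0,1)$ with $\int_{\mathcal E_a}d\lambda/\lambda<\infty$ such that, for all $\lambda\in(0,1)\setminus\mathcal E_a$,
\begin{equation}\label{eq:growth}
\limsup_{\zeta\to+\infty}\ \zeta^{-a\nu/(\nu-a)}\log|\hat K_a(\zeta,\lambda)|>0 .
\end{equation}
For these $\lambda$ the two point function is not Borel summable in $1/N^a$. For $\lambda\in(0,1)\setminus\mathcal E_1$, no bounded holomorphic function on a half plane $\Re N>N_0$ agrees with $K(\cB^{(2)},N)$ at all large integers.
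\end{theorem}

This is a statement about small couplings: the proportion of $(0,\lambda_0)$ occupied by $\mathcal E_a$ tends to zero with $\lambda_0$. We do not know whether $\mathcal E_a$ can be taken empty.

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $N$ or on the order of an expansion. Estimates are uniform over the stated range of the couplings, and $N$ is assumed large.

\subsection{Technical prerequisites}

\noindent{\bf A criterion for regularity.}

\begin{lemma}\label{lem:reg}
A bounded sequence $F_N$ is regular if and only if there are $c,C$ with the following property. For every $r\ge1$ there is a holomorphic function $F^{[r]}$ on the disk $|z|<z_r=c\,r^{-1/\nu}$ such that $\|F^{[r]}\|\le C$ and
\[
\|F_N-F^{[r]}(1/N)\|\le \Big(\frac{C}{Nz_r}\Big)^r\qquad\text{whenever } Nz_r>1 .
\]
Regularity is preserved by adding $O(e^{-cM})$, by applying a map which is holomorphic and bounded on a ball around $f_0$, and by multiplying by $N^q$ when $f_0=\dots=f_{q-1}=0$.
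\end{lemma}

\begin{proof}
Suppose that the $F^{[r]}$ exist. Then $F_N$ has an asymptotic expansion whose first $r$ coefficients are Taylor coefficients of $F^{[r]}$, so $\|f_m\|\le Cz_r^{-m}$ for $m<r$. If $Nz_r\ge2$, Cauchy's estimate bounds the left side of \eqref{eq:regular} by $(C/Nz_r)^r$. If $Nz_r<2$, each of its $r+1$ terms is at most $C(2/Nz_r)^r$. As $r^r\le e^rr!$, we get \eqref{eq:regular}.

Conversely, take $F^{[r]}=\sum_{m<r}f_mz^m$. Since $\|f_m\|\le C^{m+1}r^{m/\nu}$ for $m<r$, this polynomial stays in any given ball around $f_0$ once $c$ is small. It can therefore be composed with a holomorphic map. The other two claims follow from $e^{-cM}\le C^r(r!)^{1/\nu}N^{-r}$ and $(r+q)!\le2^{r+q}r!\,q!$.
\end{proof}

\noindent{\bf The line of integration.} Define
\[
u(b)=b-\log(1+b),\qquad \phi_\gamma(b)=\frac{b^2}{2\gamma}+u(b),\qquad \ell_\gamma=\imath e^{\frac\imath3\arg\gamma}\,\bR,
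\]
and let $\Sigma=\{0<|\gamma|<\frac12,\ |\arg\gamma|<\pi+\frac1{10}\}$, a domain on the Riemann surface of the logarithm.

\begin{lemma}\label{lem:line}
Let $b\in\ell_\gamma$. If $|\gamma|\le1$ and $|\arg\gamma|\le\pi$, then $|\gamma|\Re\phi_\gamma(b)\le-c\min(|b|^2,|b|^4)$. If $\gamma\in\Sigma$, then $|\gamma|\Re\phi_\gamma(b)\le-c|b|^2$. In both cases $|1+b|>0.47$.
\end{lemma}

\begin{proof}
Write $\eta=\frac13\arg\gamma$ and $b=\imath e^{\imath\eta}x$. Then $|1+b|^2=1-2x\sin\eta+x^2\ge\cos^2\eta$. From $\phi_\gamma'(b)=b/\gamma+b/(1+b)$ we find
\begin{equation}\label{eq:line}
\frac{|\gamma|}{x}\frac{d}{dx}\Re\phi_\gamma(b)=-\cos\eta+\frac{|\gamma|}2-|\gamma|\,\frac{x^2+4\cos^2\eta-1}{2|1+b|^2}.
\end{equation}
In the first case $\cos\eta\ge\frac12$, and the right side is at most $-x^2/(2(1+|x|)^2)$. In the second case $\cos\eta>0.47$, and it is at most $-0.47+0.25+0.14<0$. Integrate from $0$ to $x$.
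\end{proof}

\noindent{\bf Intermediate fields.} Let $\fh$ be the space of $D$-tuples $H=(H_1,\dots,H_D)$ of traceless Hermitian matrices. It has dimension $d=D(N^2-1)$ and Hilbert--Schmidt norm $|H|^2=N\sum_i\tr H_i^2$. Operator norms are denoted $\|H_i\|$. We use the same letter for a tuple and for the operator $\sum_i1\otimes\dots\otimes H_i\otimes\dots\otimes1$ on $\cH$, so that $\Tr H=0$ and $\Tr H^2=M|H|^2$. The volume form is normalized by $\int_\fh e^{-\Tr H^2/2}dH=1$ and extended holomorphically to complex traceless tuples.

To a $D$-tuple $\vec\tau$ of permutations of $k$ elements we associate the observable
\[
O(X)=N^{-\sum_iC(\tau_i)}\Tr\Big[\vec\tau\,\big((1+X)^{-1}\big)^{\otimes k}\Big],
\]
with $O=1$ for $k=0$. Equivalently, choose an independent uniform eigenvalue of $X_i$ for each cycle of each $\tau_i$. Then $O$ is the mean of a product of $k$ factors $(1+x_1+\dots+x_D)^{-1}$, where the $l$-th factor uses the cycles containing $l$. For $|\arg\gamma|<3\pi/2$ put
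\begin{equation}\label{eq:Phi}
\Phi_N(\gamma;O)=(\imath\sqrt\gamma)^{-d}\int_{\imath e^{\imath\eta}\fh}O(X)\,e^{\Tr\phi_\gamma(X)}\,dX,\qquad|\eta|<\frac\pi2,\quad|2\eta-\arg\gamma|<\frac\pi2 .
\end{equation}
Since $e^{\Tr u(X)}=\det(1+X)^{-1}$, the integrand is a decaying Gaussian times a bounded rational function. By Cauchy's theorem in the radial variable, $\Phi_N$ does not depend on $\eta$, and it is holomorphic in $\gamma$.

For $\lambda>0$, let $y\in1+\imath\bR$ and $X\in\imath\fh$ be independent Gaussians with densities proportional to $e^{n(y-1)^2/(4D\lambda)}$ and $e^{\Tr X^2/(4\lambda)}$. Splitting each $W_i$ into its scalar and traceless parts gives $e^{-MS(T)}=\bE\,e^{-M\langle T,(y+X)T\rangle}$. We set
\[
Z_N(\lambda;O)=\bE\big[y^{-k}O(X/y)\det(y+X)^{-1}\big].
\]
Integrating over $T$ shows that $Z_N(\lambda;1)=Z_N(\lambda)$.

\begin{lemma}\label{lem:rep}
Let $\gamma_\beta=\kappa/(D(1+\beta)^2)$. The continuation of $Z_N(\lambda;O)$ to $\bS$ is
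\begin{equation}\label{eq:rep}
Z_N(\lambda;O)=\frac{G^{n+k}e^{n\kappa/2}}{\imath\sqrt{2\pi\kappa/n}}\int_{\ell_\kappa}e^{n\phi_\kappa(\beta)}\,\frac{\Phi_N(\gamma_\beta;O)}{(1+\beta)^k}\,d\beta .
\end{equation}
For each fixed $b_0>0$, the integrand has modulus at most $e^{-cn|\beta|^2/|\kappa|}$ when $|\beta|\ge b_0$.
\end{lemma}

\begin{proof}
For $\lambda>0$, move $y$ to the line $y=(1+\beta)/G$, $\beta\in\imath\bR$, and replace $X$ by $X/G$. This gives the prefactor in \eqref{eq:rep} times
\begin{equation}\label{eq:joint}
\big(\imath\sqrt{\kappa/D}\big)^{-d}\iint\exp\Big(\Tr\phi_\kappa(\beta+X)+\frac{\nu}{2\kappa}\Tr X^2\Big)\,O\Big(\frac X{1+\beta}\Big)\frac{dX\,d\beta}{(1+\beta)^k}.
\end{equation}
As for \eqref{eq:Phi}, we continue in $\kappa$ by integrating over $\imath e^{\imath\eta}(\fh\times\bR)$ with $\eta=\frac13\arg\kappa$. The variable $X/(1+\beta)$ then runs over a contour with angle $\eta'=\eta-\arg(1+\beta)$. We have $|\eta'|<\pi/2$ and $2\eta'-\arg\gamma_\beta=-\eta$, so this contour is allowed in \eqref{eq:Phi}. This proves \eqref{eq:rep}.

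Let $|\beta|\ge b_0$. Each eigenvalue $x$ of $X$ satisfies $|x|\ge|\beta|/2$ or $|\beta+x|\ge|\beta|/2$. By Lemma \ref{lem:line}, the real part of the exponent in \eqref{eq:joint} is at most $-c(n|\beta|^2+M|X|^2)/|\kappa|$. The observable is bounded, and the normalized integral over $X$ costs a factor $C^{N^2}=e^{o(n)}$.
\end{proof}

\noindent{\bf Large fields.} Let $\gamma\in\Sigma$ and $g=\imath\sqrt\gamma/\sqrt{1+\gamma}$, so that $|g|<1$. Put
\[
u_3(b)=u(b)-\tfrac12b^2,\qquad V_t(y)=-\tfrac12y^2+t\,u_3(gy),\qquad0\le t\le1 .
\]
Then $V_1(y)=\phi_\gamma(gy)$, and the substitution $X=gY$ gives
\begin{equation}\label{eq:PhiY}
\Phi_N(\gamma;O)=(1+\gamma)^{-d/2}\int_{\omega\fh}O(gY)\,e^{\Tr V_1(Y)}dY ,
\end{equation}
where $|\omega|=1$ and $\arg\omega=\frac12\arg(1+\gamma)-\frac16\arg\gamma\in(-\frac\pi2,\frac\pi2)$. Lemma \ref{lem:line} gives $\Re V_1(\omega x)\le-cx^2$ for real $x$. Letting $x\to0$ yields $\Re\omega^2\ge2c$. Hence, for all $t$,
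\begin{equation}\label{eq:V}
\Re V_t(\omega x)\le-cx^2,\qquad|V_t'(y)+y|\le C|y|^2,\qquad|V_t''(y)|+|V_t''''(y)|\le C,
\end{equation}
the last two bounds holding in the strip ${\rm dist}(y,\omega\bR)\le\frac14$.

Taking absolute values on $\omega\fh$ would lose a factor $e^{CN^2}$, which is too much when $D=3$. We therefore bend the contour near the origin. Let $\delta=N^{-1/4}$, and let $h$ be a smooth function with $h(x)=x$ on $[-\delta,\delta]$, $0\le h'\le1$ and $|h|\le2\delta$. The new contour is
\begin{equation}\label{eq:bent}
Y_i=\omega H_i+(1-\omega)\big(h(H_i)-\tr h(H_i)\big),\qquad H\in\fh .
\end{equation}
Along the linear homotopy from $\omega H$ the spectrum of $Y$ stays in the strip and the integrand has Gaussian decay. So \eqref{eq:PhiY} is unchanged.

Let $x_1,\dots,x_N$ be the eigenvalues of $H_i$. In an eigenbasis, the differential of \eqref{eq:bent} multiplies the off-diagonal entry $(a,b)$ by
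\[
\omega_{ab}=(1-\theta)\omega+\theta,\qquad\theta=\frac{h(x_a)-h(x_b)}{x_a-x_b}\in[0,1],
\]
and it acts on diagonal matrices with norm at most $3$. As $|\omega_{ab}|\le1$, all the exterior powers of the differential have norm at most $3^{DN}=e^{o(M)}$.

\begin{lemma}\label{lem:large}
On the contour \eqref{eq:bent}, for every fixed $\epsilon>0$,
\[
\int_\fh\big|e^{\Tr V_t(Y)}\big|\,dH\le e^{o(M)},\qquad\int_{\max_i\|H_i\|\ge\epsilon}\big|e^{\Tr V_t(Y)}\big|\,dH\le e^{-cM}.
\]
\end{lemma}

\begin{proof}
Write $V=V_t$. Since $Y_i$ is traceless, $\tr Y_i^2=\frac1{2N^2}\sum_{a,b}\omega_{ab}^2(x_a-x_b)^2$. Also $\Re\omega_{ab}^2\ge\Re\omega^2$. So bending can only decrease the real part of $-\frac12\Tr Y^2$. In the same way $\Tr YY^*\le M|H|^2$. The eigenvalues of $Y$ move by $O(\delta)$, so by \eqref{eq:V} the rest of $\Tr V$ changes by $O(\delta M|H|^2)$. Therefore $\Re\Tr V(Y)\le-cM|H|^2$. As $M\ge N^2$, the region $|H|^2>L$ contributes at most $e^{-M}$ for a large constant $L$. From now on $|H|^2\le L$.

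\emph{Step 1: the colors decouple.} Subtract from $V(y+y')$ its Taylor polynomial of degree one in $y$, and then do the same in $y'$. The result is at most $C|y|^2|y'|^2$. Hence for independent centered random variables $y,y'$ within $O(\delta)$ of $\omega\bR$,
\[
|\bE V(y+y')-\bE V(y)-\bE V(y')|\le C\,\bE|y|^2\,\bE|y'|^2 .
\]
A uniform eigenvalue of $Y$ is the sum of independent uniform eigenvalues of the $Y_i$. These are centered, with second absolute moment at most $L/N$. Thus
\[
\Tr V(Y)=n\sum_i\tr V(Y_i)+O(M/N).
\]

\emph{Step 2: a sharp Gaussian bound.} Let $H_i'$ be the part of $H_i$ with eigenvalues outside $[-\delta,\delta]$. It has rank at most $L\sqrt N$. We have $|\tr h(H_i)|=|\tr(h(H_i)-H_i)|\le L/(N\delta)$ and $|V'(y)|\le C|y|$. So dropping the scalar term in \eqref{eq:bent} changes $n\tr V(Y_i)$ by $O(MN^{-1/4})$. By \eqref{eq:V}, the real part of $V(\omega x+(1-\omega)h(x))$ is at most $-(\frac12-C\delta)x^2$ for $|x|\le\delta$, and at most $-cx^2$ for all $x$. Consequently
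\[
\Re\Tr V(Y)\le-\tfrac M2|H-H'|^2-cM|H'|^2+o(M).
\]

\emph{Step 3: integration.} The Hermitian tuples of norm at most $\sqrt L$ and ranks at most $L\sqrt N$ have a $1/N$-net with $e^{O(N^{3/2}\log N)}=e^{o(M)}$ elements. Replacing $H'$ by the nearest element $P$ of the net changes $M|H-H'|^2$ by $O(M/N)$. For each $P$ we have $\int_\fh e^{-M|H-P|^2/2}dH\le1$. This proves the first bound. For the second, note that $\max_i\|H_i\|\ge\epsilon$ forces $|H'|\ge\epsilon$.
\end{proof}

\noindent{\bf The Schwinger--Dyson recursion.} Consider power series in the variables $p_{i,j}=\tr Y_i^j$, $j\ge2$, with the conventions $p_{i,0}=1$ and $p_{i,1}=0$. Give $p_{i,j}$ degree $j$, and let $\cN$ multiply each monomial by its degree. Let $\cN^{-1}$ be its inverse on nonconstant monomials and zero on constants. With $\partial_{i,j}=\partial/\partial p_{i,j}$ and $\Lambda^i_{jl}=jl(p_{i,j+l-2}-p_{i,j-1}p_{i,l-1})$, define
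\begin{align*}
\Lambda(f,f')&=\sum_{i,j,l}\Lambda^i_{jl}\,\partial_{i,j}f\,\partial_{i,l}f',\\
\Delta_z&=z^{D-2}\sum_{i,j}j\sum_{a+b=j-2}p_{i,a}p_{i,b}\,\partial_{i,j}
+z^D\Big(\sum_{i,j,l}\Lambda^i_{jl}\partial_{i,j}\partial_{i,l}-\sum_{i,j}j(j-1)p_{i,j-2}\partial_{i,j}\Big).
\end{align*}
On traceless matrices $\nabla p_{i,j}=\frac jN(Y_i^{j-1}-p_{i,j-1})$. It follows that $\Lambda(f,f')=N\,\nabla f\cdot\nabla f'$ and that $M\Delta_{1/N}$ is the Laplacian. With $U=n^{-1}\Tr u_3(gY)$ we obtain
\begin{equation}\label{eq:SD}
M^{-1}e^{-\Tr V_t}\,{\rm div}\big(e^{\Tr V_t}\nabla f\big)=\Delta_{1/N}f-\cN f+t\Lambda(U,f).
\end{equation}
Both $U$ and $O(gY)$ are series in the $p_{i,j}$ with coefficients independent of $N$. The series $U$ starts in degree $3$, and its coefficients of degree $l$ have total modulus at most $D^l/l$.

For complex $z$ with $0<|z|\le1$ introduce the weights
\[
w_j=\max\big((j+1)^{-2},|z|\big).
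\]
Let $\|\cdot\|_\rho$ be the $\ell^1$ norm on series in which a monomial $\prod p_{i,j}$ has norm $\prod w_j\rho^j$. The weights are nonincreasing, with $4^{-j}\le w_j\le1$. For $j,l\ge2$ they satisfy
\begin{equation}\label{eq:w}
w_{j-2}\le9w_j,\qquad w_{j+l-2}\le\frac{w_jw_l}{|z|},\qquad\sum_{a+b=j-2}w_aw_b\le C(1+j|z|)w_j .
\end{equation}
For the last bound, note that the larger of $a,b$ has weight at most $9w_j$.

Using $w_{j+l-2}+w_{j-1}w_{l-1}\le10w_j$, we get
\[
\|\Lambda(U,p_{i,j})\|_\rho\le10\,jw_j\rho^{j-2}\sum_{l\ge3}(D\rho)^l .
\]
Since $\Lambda(U,\cdot)$ is a derivation, there is $\rho_0<1/(2D)$, depending only on $D$, such that $\Lambda(U,\cN^{-1}\cdot)$ has norm at most $\frac12$ for $\rho\le\rho_0$. The norms $\|U\|_{\rho_0}$ and $\|O(g\,\cdot)\|_{\rho_0}$ are bounded. Define
\[
\cS=\cN^{-1}\big(1-t\Lambda(U,\cN^{-1}\cdot)\big)^{-1},\qquad\cJ=\Delta_z\cS,\qquad c_s(f;z)=(\cJ^sf)(0),
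\]
where $f(0)$ denotes the constant term. By construction
\begin{equation}\label{eq:inv}
\cN\cS f-t\Lambda(U,\cS f)=f-f(0).
\end{equation}
The operator $\Lambda(U,\cdot)$ raises the degree and $\Delta_z$ lowers it by two, so $c_s$ is a finite sum. For $f=U$ or $f=O(g\,\cdot)$ it is a real polynomial in $z,t,g$. It is even in $g$, by the symmetry $(g,Y)\to(-g,-Y)$.

\begin{lemma}\label{lem:J}
There is $C_1=C_1(D)$ such that $\|\cJ^sf\|_{\rho_0/2}\le\theta_s^{\,s}\|f\|_{\rho_0}$, where $\theta_s=C_1\big(|z|^{D-2}+s|z|^{D-1}\big)$.
\end{lemma}

\begin{proof}
Let $\rho_0/2\le\rho\le\rho_0$. By \eqref{eq:w}, applying $\Delta_z$ to a monomial of degree $j$ multiplies its norm by at most
\[
C|z|^{D-2}j(1+j|z|)+C|z|^Dj^2/|z|\le Cj\big(|z|^{D-2}+j|z|^{D-1}\big).
\]
The operator $\cN^{-1}$ removes the first factor $j$. Passing from $\rho$ to $2^{-1/s}\rho$ gains a factor $2^{-j/s}$, and $j2^{-j/s}\le s$. So $\cJ$ has norm at most $\theta_s$ between these two radii. Apply this $s$ times.
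\end{proof}

\noindent{\bf Integrating out the traceless fields.}

\begin{proposition}\label{prop:Phi}
For large $N$, $\Phi_N(\gamma;1)$ does not vanish on $\Sigma$. The sequences
\[
\cF_N(\gamma)=n^{-1}\log\Phi_N(\gamma;1)\qquad\text{and}\qquad\Phi_N(\gamma;O)/\Phi_N(\gamma;1)
\]
are regular in the space of bounded holomorphic functions on $\Sigma$. Their coefficients are holomorphic in the whole disk $|\gamma|<\frac12$ and real for real $\gamma$. Moreover
\begin{equation}\label{eq:F}
\cF_N(\gamma)=-\tfrac D2N^{2-D}\log(1+\gamma)+o(N^{2-D}).
\end{equation}
\end{proposition}

\begin{proof}
Take $z=1/N$ and $\epsilon=\rho_0/64$. Let $\chi(H)\in[0,1]$ be a fixed Lipschitz function of $\max_i\|H_i\|$, equal to $1$ below $\epsilon$ and to $0$ above $2\epsilon$. On the contour \eqref{eq:bent} put
\[
I_t(f)=\int\chi\,f(Y)\,e^{\Tr V_t(Y)}dY .
\]
Since $w_j\ge4^{-j}$, we have $|f(Y)|\le\|f\|_{\rho_0/2}$ for all complex tuples with $\|Y_i\|\le\rho_0/8$. On the support of $\chi$ we have $\|Y_i\|\le\rho_0/16$, so Cauchy's estimate gives $|\nabla\cS f|\le C\|f\|_{\rho_0/2}$ there.

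Apply \eqref{eq:SD} to $\cS f$, use \eqref{eq:inv}, and integrate. Stokes' theorem leaves only a term containing $d\chi$, which is supported on large fields. Lemma \ref{lem:large} and the bound on the differential of \eqref{eq:bent} give
\[
|I_t(f)-f(0)I_t(1)-I_t(\cJ f)|\le e^{-cM}\|f\|_{\rho_0/2},\qquad|I_t(f)|\le e^{o(M)}\|f\|_{\rho_0/2}.
\]
Let $s_*=\lfloor M/(4C_1)\rfloor$, so that $\theta_s\le\frac12$ for $s\le s_*$. Iterating $s_*$ times and using Lemma \ref{lem:J},
\begin{equation}\label{eq:iter}
I_t(f)=I_t(1)\sum_{s<s_*}c_s(f;1/N)+O\big(e^{-cM}\|f\|_{\rho_0}\big).
\end{equation}
For $1\le r\le s\le s_*$ we have $\theta_s\le(s/r)\theta_r$, hence $\theta_s^{\,s}\le\theta_r^{\,r}(s/r)^r2^{r-s}$. As $(s/r)^r\le4^re^{s/4}$, it follows that
\begin{equation}\label{eq:tail}
\sum_{r\le s<s_*}|c_s(f;1/N)|\le(C\theta_r)^r\|f\|_{\rho_0}.
\end{equation}

We still need a lower bound on $I_1(1)$. Since $\partial_tI_t(1)=nI_t(U)$, equation \eqref{eq:iter} is a linear differential equation:
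\[
\partial_tI_t(1)=A(t)I_t(1)+O(e^{-cM}),\qquad A(t)=n\sum_{s<s_*}c_s(U;1/N).
\]
Because $U$ starts in degree three, $c_0(U;z)=c_1(U;z)=0$. So \eqref{eq:tail} gives $A(t)=O(N^{4-D})=o(M)$. The Gaussian integral without cutoff equals $1$, hence $I_0(1)=1+O(e^{-cM})$. Solving the equation,
\[
I_1(1)=e^{\int_0^1A(t)dt}\big(1+O(e^{-cM})\big).
\]
In particular $|I_1(1)|\ge e^{-o(M)}$. The observable is bounded on the contour, so Lemma \ref{lem:large} allows us to remove the cutoff. We conclude that $\Phi_N(\gamma;1)\neq0$ and that, up to $O(e^{-cM})$,
\[
\cF_N=-\frac d{2n}\log(1+\gamma)+\int_0^1\sum_{s<s_*}c_s(U;1/N)\,dt,\qquad
\frac{\Phi_N(\gamma;O)}{\Phi_N(\gamma;1)}=\sum_{s<s_*}c_s(O(g\,\cdot);1/N)\Big|_{t=1}.
\]
The first formula fixes the branch of the logarithm and implies \eqref{eq:F}.

For regularity, apply Lemma \ref{lem:reg} with $F^{[r]}(z)=\sum_{s<r}c_s(f;z)$. If the constant in $z_r$ is small, then $\theta_s\le\frac12$ for $|z|<z_r$ and $s\le r$, so $F^{[r]}$ is bounded. If $Nz_r>1$, then $r\le s_*$ and $\theta_r\le C/(Nz_r)$ at $z=1/N$, so \eqref{eq:tail} is the required estimate. Apart from the explicit logarithm, the coefficients are real polynomials in $g^2=-\gamma/(1+\gamma)$.
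\end{proof}

\noindent{\bf Graphs with one face of each color.} Let $\sum_{j,m}P_{j,m}\lambda^jN^{-m}$ be the perturbative series of the two point function. By (G2) only $m\ge0$ occurs. Define $q_l$ by the expansion at infinity of the rational function
\begin{equation}\label{eq:Q}
Q(p)=\prod_{i=0}^D(p-D+2i)^{(-1)^{i+1}\binom Di}=\sum_{l\ge0}q_l\,p^{-l}.
\end{equation}

\begin{lemma}\label{lem:count}
We have $P_{j,m}=0$ for $m>\nu j$, and for $j\ge1$
\[
P_{j,\nu j}=\frac{(-1)^j\,(2j)!}{2^D\,(j+\nu)!}\;q_{j+D}.
\]
\end{lemma}

\begin{proof}
We work with formal series in $t=-\lambda/M$. By Wick's theorem, the coefficient of $t^j$ in $Z_N$ is a polynomial in $N$, with one factor $N$ for each face. For $j\ge1$ there is at least one face of each color, so this polynomial is divisible by $N^D$. Let $a_j$ be its coefficient of $N^D$. The same divisibility, with the same lowest coefficient, holds for $\log Z_N$. Rescaling $T$ gives $K(\cB^{(2)},N)=1+2N^{-D}\lambda\partial_\lambda\log Z_N$. This proves the first claim and shows that $P_{j,\nu j}=(-1)^j\,2j\,a_j$.

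Let $A_1,\dots,A_D$ be independent GUE matrices with entries of variance one. The usual intermediate field representation reads
\[
Z_N=\bE\det(1-\sqrt{2t}\,A)^{-1}=\bE\exp\int_0^\infty\frac{ds}{s}\,e^{-s}\Big(\prod_{i=1}^DN\tr e^{s\sqrt{2t}A_i}-N^D\Big).
\]
We use the following formula of Br\'ezin and Hikami \cite[section 3]{BH}. As a series in $x_1,\dots,x_J$ whose coefficients are polynomials in $N$,
\[
\bE\prod_{v=1}^JN\tr e^{x_vA_1}=\frac N{x^2}\prod_{v=1}^J2\sinh\frac{x_vx}2\pmod{N^2},\qquad x=\sum_vx_v .
\]
Expand the exponential. The subtracted $N^D$ affects the coefficient of $N^D$ only at order $t^0$. Thus, with $s=\sum_vs_v$, $a_j$ is the coefficient of $t^j$ in
\[
\sum_{J\ge1}\frac1{J!}\int_{\bR_+^J}\frac{e^{-s}}{(2ts^2)^D}\prod_{v=1}^J\big(2\sinh(ts_vs)\big)^D\frac{ds_v}{s_v},
\]
the coefficient being taken before integrating. Write $(2\sinh x)^D=\sum_le_lx^l/l!$, so that $e_l=\sum_i(-1)^i\binom Di(D-2i)^l$. Dirichlet's integral gives
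\[
a_j=2^{-D}\int_0^\infty\frac{e^{-s}s^{2j-1}}{(j+D-1)!}\,ds\ \sum_{J\ge1}\frac1{J!}\sum_{l_1+\dots+l_J=j+D}\ \prod_{v=1}^J\frac{e_{l_v}}{l_v}.
\]
The double sum equals $q_{j+D}$, because $\log Q(p)=\sum_{l\ge1}e_lp^{-l}/l$.
\end{proof}

For $D=3$ the formula gives $a_1=0$, $a_2=3$ and $a_3=16$, in agreement with a direct count of pairings.

\subsection{Proofs of the Theorems}

\subsubsection{Proof of the $1/N$ expansion theorem \ref{thm:main}}

\noindent\emph{Step 1: the integral over the trace mode.} By hypothesis $|1+\kappa|\ge c$. For $|\beta|<1/25$ we have $\gamma_\beta\in\Sigma$. On this disk the integrand of \eqref{eq:rep} is $b_Ne^{\Psi_N/\hbar}$, where
\[
\hbar=\frac\kappa n,\qquad\Psi_N(\beta)=\frac{\beta^2}2+\kappa u(\beta)+\kappa\cF_N(\gamma_\beta),\qquad b_N(\beta)=\frac{\Phi_N(\gamma_\beta;O)}{(1+\beta)^k\,\Phi_N(\gamma_\beta;1)} .
\]
By Proposition \ref{prop:Phi}, $\Psi_N$ and $b_N$ are regular sequences of bounded holomorphic functions on the disk, uniformly in $\kappa$. The limit $\Psi_\infty=\kappa\phi_\kappa$ has a critical point at $0$ with second derivative $1+\kappa$.

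For $\Psi$ in a small ball around $\Psi_\infty$, the holomorphic Morse lemma gives a coordinate $\beta=\beta_\Psi(v)$ on a fixed disk such that
\[
\Psi(\beta_\Psi(v))=\Psi(\beta_\Psi(0))+\tfrac12(1+\kappa)v^2,\qquad\beta_{\Psi_\infty}(v)=v+O(v^2).
\]
It is bounded and holomorphic in $(v,\Psi,\kappa)$. Let $l_j(\Psi,b)$ be $(-1)^j(2j-1)!!\,(1+\kappa)^{-j}$ times the coefficient of $v^{2j}$ in $b(\beta_\Psi(v))\beta_\Psi'(v)$. Then $l_j$ is holomorphic, $|l_j|\le C^{j+1}j!\,\|b\|$, and $l_0(\Psi_\infty,b)=b(0)$.

At $x=0$ and $\gamma=\kappa$, the right side of \eqref{eq:line} vanishes only if $\kappa=-1$. So $\Re[(1+\kappa)v^2/\hbar]\le-c|v|^2/|\hbar|$ on $\ell_\kappa$, and also in a narrow cone around $\ell_\kappa$. Fix a small $b_0$. By Lemma \ref{lem:rep} we may restrict \eqref{eq:rep} to $|\beta|\le b_0$. In the coordinate $v$, the endpoints of this segment are within $O(b_0^2)+o(1)$ of those of $\ell_\kappa\cap\{|v|\le b_0\}$, so we may integrate over the latter segment instead. Since $\Psi_N(\beta_{\Psi_N}(0))=o(1)$, both changes produce errors $O(e^{-c/|\hbar|})$ relative to the exponential factor below. Taylor expansion in $v$ to order $2r$ now gives
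\[
Z_N(\lambda;O)=\frac{G^{n+k}e^{n\kappa/2}}{\sqrt{1+\kappa}}\;e^{\Psi_N(\beta_{\Psi_N}(0))/\hbar}\,B_N(O),
\]
where, for every $r\ge1$,
\[
B_N(O)=\sum_{j<r}l_j(\Psi_N,b_N)\hbar^j+O\big(C^rr!\,|\hbar|^r\big).
\]
Let $\Psi^{[r]}$ and $b^{[r]}$ be the truncated expansions of $\Psi_N$ and $b_N$. Since $D>\nu$, the functions
\[
\sum_{j<r}l_j\big(\Psi^{[r]}(z),b^{[r]}(z)\big)(\kappa z^D)^j
\]
satisfy the conditions of Lemma \ref{lem:reg} for $B_N(O)$. So $B_N(O)$ is regular, and its limit is $1$. Hence $Z_N(\lambda)\ne0$, and
\begin{equation}\label{eq:ratio}
G^{-k}Z_N(\lambda;O)/Z_N(\lambda)=B_N(O)/B_N(1)
\end{equation}
is regular with limit $1$. The construction of the coefficients does not involve the contour. By Proposition \ref{prop:Phi} they are therefore holomorphic in $\kappa$ near $\{|\kappa|\le1\}\setminus\{-1\}$, the origin included.

\medskip
\noindent\emph{Step 2: the cumulants.} By Wick's theorem, the mean of $(TT^*)^{\otimes k}$ is $M^{-k}\sum_\pi\pi\,\Theta$, where $\pi$ permutes the $k$ copies of $\cH$ and
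\[
\Theta=Z_N^{-1}\,\bE\Big[\big((y+X)^{-1}\big)^{\otimes k}\det(y+X)^{-1}\Big].
\]
The operator $\Theta$ commutes with $U(N)^D$, so by Schur--Weyl duality it is a combination of the operators $\vec\sigma$. Its coefficients are obtained from the numbers $\Tr(\vec\tau\,\Theta)=N^{\sum_iC(\tau_i)}Z_N(\lambda;O)/Z_N$ by inverting the matrix $\prod_iN^{C(\tau_i\sigma_i)}$. The inverse, a product of Weingarten functions, is rational in $N$.

By the moment-cumulant formula, $G^{-k}K(\cB,N)$ is thus a fixed polynomial in ratios of the form \eqref{eq:ratio}, with coefficients rational in $N$. By Lemma \ref{lem:reg}, $N^{-q}G^{-k}K(\cB,N)$ is regular for some integer $q\ge0$. Its first $q$ coefficients vanish for small $\lambda>0$ by (G1), hence everywhere by holomorphy. So $G^{-k}K(\cB,N)$ is regular, which is the stated bound. For $k=1$ it equals \eqref{eq:ratio}, whence $K_0=G$. \qed

\subsubsection{Proof of the critical point theorem \ref{thm:crit}}

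Take any sequence with $N\to\infty$, $\mu\to0$ and $0<\arg\lambda\le\pi$. We show that it has a subsequence along which $Z_N\ne0$ and \eqref{eq:crit} holds. Together with Theorem \ref{thm:main} and complex conjugation, this proves both statements.

\medskip
\noindent\emph{Step 1: localization.} Return to the variable $y=(1+\beta)/G$ in \eqref{eq:rep}, with $O=1$. Near $y=\frac12$ the integrand is a constant times $e^{n\psi(y)}$, where
\[
\psi(y)=-\frac{2(y-1)^2}{1-\mu}-\log y+\cF_N(2\lambda/y^2).
\]
Write $\langle\cdot\rangle$ for the normalized integral over the intermediate fields. The two point function is $\langle n^{-1}\Tr(y+X)^{-1}\rangle$. An integration by parts in $y$ turns this into
\begin{equation}\label{eq:Ky}
K(\cB^{(2)},N)=\frac{\langle y\rangle-1}{2D\lambda}=\frac{4(1-\langle y\rangle)}{1-\mu}.
\end{equation}

In the limit, $\psi(\frac12+w)-\psi(\frac12)=-\frac83w^3+O(w^4)$. On a small fixed circle around $w=0$, the real part of this function is negative on three arcs, close to $|\arg w-2\pi j/3|<\pi/6$. The limiting contour crosses the circle at $\arg w=-\pi/6$ and $\arg w=5\pi/6$. By Lemma \ref{lem:line} these two points lie in the arcs $j=0$ and $j=1$.

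Let $y_*=\frac12+O(|\mu|+N^{2-D})$ be the zero of $\psi''$ near $\frac12$. By Lemma \ref{lem:rep} and Cauchy's theorem, we may replace the contour by two segments of small fixed length, leaving $y_*$ in the directions $0$ and $2\pi/3$. The error is $O(e^{-cn})$ relative to $e^{n\psi(y_*)}$, with or without an insertion of $y$.

\medskip
\noindent\emph{Step 2: the displaced critical point.} The function $\xi(\mu)=\frac12\psi'(y_*)$ is holomorphic on a fixed disk around $0$. As $N\to\infty$ it converges uniformly to a function $\mu+O(\mu^2)$. At $\mu=0$ and $y=\frac12$, the variable $\gamma=2\lambda/y^2$ equals $-1/D$ and has $y$-derivative $4/D$. So \eqref{eq:F} gives
\[
\xi(0)=-\tfrac D{D-1}N^{2-D}\big(1+o(1)\big).
\]
Hence $\xi$ has a unique zero near $0$, asymptotic to $\frac D{D-1}N^{2-D}$. Let $\mu_N$ be its real part. By Proposition \ref{prop:Phi}, $\cF_N$ differs by $O(1/n)$ from a holomorphic function which is real on the real axis. The imaginary part of the zero is therefore $O(1/n)$, and
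\begin{equation}\label{eq:x}
x:=n^{2/3}\xi(\mu)=\big(1+o(1)\big)\,n^{2/3}(\mu-\mu_N)+o(1).
\end{equation}

\medskip
\noindent\emph{Step 3: the Airy integral.} With $y=y_*+\frac12n^{-1/3}v$ we have
\[
n\big(\psi(y)-\psi(y_*)\big)=xv-\tfrac13\big(1+o(1)\big)v^3+O(n^{-1/3}v^4).
\]
On the two segments the real part is at most $|x||v|-|v|^3/4$. The integral of $e^{xv-v^3/3}$ over the two complete rays is a nonzero constant times $\Ai(e^{-2\pi\imath/3}x)$. By \eqref{eq:x}, after passing to a subsequence, one of two cases occurs.

In the first case $x$ converges to a point of the closed upper half plane. Dominated convergence shows that the integral over $v$ has a nonzero limit and that $\langle v\rangle=(1+o(1))\cR(x)$.

In the second case $|x|\to\infty$ and $x/|x|\to e^{\imath\vartheta}$ with $0\le\vartheta\le\pi$. Put $v=|x|^{1/2}v'$. The exponent divided by $|x|^{3/2}$ converges locally uniformly to $e^{\imath\vartheta}v'-v'^3/3$. On the line $v'=e^{\imath\vartheta/2}+e^{5\pi\imath/6}s$, $s\in\bR$, the real part of this limit is a constant minus $s^2\cos(\vartheta/2-\pi/3)$, and the cosine is at least $\frac12$. Follow this line up to a large fixed circle, and join it to the two rays by arcs in the valleys. The resulting path has a unique maximum, at the nondegenerate saddle $e^{\imath\vartheta/2}$. The saddle point method shows that the integral is nonzero, with modulus $e^{O(|x|^{3/2})}=e^{o(n)}$, and that $\langle v\rangle=(1+o(1))\sqrt x=(1+o(1))\cR(x)$.

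In both cases the error of Step 1 is negligible, so $Z_N\ne0$. By \eqref{eq:x} we may replace $x$ by $n^{2/3}(\mu-\mu_N)$ in $\cR$, at the cost of a factor $1+o(1)$. Substituting $\langle y\rangle=y_*+\frac12n^{-1/3}\langle v\rangle$ in \eqref{eq:Ky} gives \eqref{eq:crit}. \qed

\subsubsection{Proof of the optimality theorem \ref{thm:opt}}

We first check that the expansions in $\lambda$ and in $1/N$ commute, that is,
\begin{equation}\label{eq:commute}
K_m(\lambda)=\sum_jP_{j,m}\lambda^j\qquad\text{for }|\lambda|<|\lambda_*| .
\end{equation}
Let $P'_{j,m}$ be the Taylor coefficients of $K_m$. Compare (G2) with Theorem \ref{thm:main} at $\lambda=s/N$, for fixed $s>0$. This gives
\[
\sum_{j+m<r}(P_{j,m}-P'_{j,m})s^jN^{-j-m}=O(N^{-r})
\]
for all $r$ and $s$. So $P=P'$.

By \eqref{eq:commute} and Lemma \ref{lem:count}, $K_{\nu j}(\lambda)/\lambda^j$ is holomorphic at $0$, with value $P_{j,\nu j}$. The functions
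\[
u_j(\lambda)=\frac1j\log\Big|\frac{K_{\nu j}(\lambda)}{j!\,\lambda^j}\Big|
\]
are thus subharmonic on $\bC\setminus(-\infty,\lambda_*]$. They are locally uniformly bounded above, by Theorem \ref{thm:main} and the maximum principle. As $Q$ has a pole at $p=D$ and none of larger modulus, $\limsup|q_l|^{1/l}=D$. Hence $\limsup u_j(0)>-\infty$.

By the Brelot--Cartan theorem \cite[section 3.4]{Ransford}, the upper regularization of $\limsup u_j$ is subharmonic and equals $\limsup u_j$ outside a set of capacity zero. It is not identically $-\infty$, so it is finite outside a set of capacity zero. Since $((\nu j)!)^{1/\nu}\le\nu^jj!$, the theorem follows. \qed

\subsubsection{Proof of the non summability theorem \ref{thm:borel}}

Put $\alpha=a/(\nu-a)$, so that $\nu/a=1+1/\alpha$. For an entire function $f$ bounded by $Ce^{C|x|^\alpha}$, the indicator in the direction $\vartheta$ is $\limsup_{x\to+\infty}x^{-\alpha}\log|f(xe^{\imath\vartheta})|$. We recall that if the indicator of $f$ is nonpositive in some direction, so is that of $f'$ \cite{Levin}.

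\medskip
\noindent\emph{Step 1: the extreme coefficients.} We claim that
\[
f(x)=\sum_j\frac{P_{j,\nu j}\,x^j}{\Gamma(1+j+j/\alpha)}
\]
has a positive indicator $h_0$ on the positive axis. By Lemma \ref{lem:count} and Stirling's formula, $f$ has order $\alpha$ and finite positive type.

Let first $\alpha<\frac12$, and suppose $h_0\le0$. For every $\epsilon>0$, the function $f(x)e^{-\epsilon(-x)^\alpha}$ is bounded on both sides of the positive axis. By the Phragm\'en--Lindel\"of principle it is bounded on the slit plane. So $f$ has type zero, a contradiction.

Now let $\alpha\ge\frac12$. The poles of $Q$ are $D,D-4,\dots$, and the last one is $-D$ or $2-D$. It is negative, since $D\ge3$. By partial fractions, up to a polynomial,
\begin{equation}\label{eq:poles}
f(x)=\sum_{p}\pi_p(x\partial_x)\,E(-px),\qquad E(y)=\sum_j\frac{(2j)!\,y^j}{(j+\nu)!\,\Gamma(1+j+j/\alpha)} .
\end{equation}
Here $p$ runs over the nonzero poles and the $\pi_p$ are nonzero real polynomials.

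For $p<0$, the Taylor coefficients of the corresponding term eventually have constant sign. By Stirling's formula, the logarithm of its modulus is asymptotic to $\sigma|p|^\alpha x^\alpha$ as $x\to+\infty$, where $\sigma>0$ is the type of $E$.

For $p>0$, write the $j$-th coefficient of $E$ in terms of Euler's Beta function:
\[
\frac{4^j}{\sqrt\pi\,(\nu-1)!}\;\frac{{\rm B}(j+1,\nu)\,{\rm B}(j+\frac12,\frac j\alpha+\frac12)}{\Gamma(\frac j\alpha+\frac12)} .
\]
The Beta integrals show that $E(y)=\int_0^4E_{1/\alpha,1/2}(sy)\,dm(s)$, where $m$ is a finite positive measure and $E_{1/\alpha,1/2}(y)=\sum_j y^j/\Gamma(\frac j\alpha+\frac12)$ is the Mittag-Leffler function. For $\alpha\ge\frac12$, the indicator of the latter is positive only in the directions $|\vartheta|<\pi/(2\alpha)$ \cite{GKMR}. So $E$ and its derivatives have nonpositive indicator on the negative axis, and the terms with $p>0$ are at most $e^{o(x^\alpha)}$. The most negative pole therefore dominates \eqref{eq:poles}, and $h_0>0$.

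\medskip
\noindent\emph{Step 2: a consequence of Jensen's formula.} Let $F$ be holomorphic near the closed unit disk, with $F(0)\ne0$ and $|F|\le e^A|F(0)|$ on the disk. Then
\begin{equation}\label{eq:jensen}
\int_0^{1/4}\log^+\Big|\frac{F(0)}{F(v)}\Big|\,\frac{dv}v\le CA
\end{equation}
with an absolute constant $C$. Indeed, $F$ has at most $A/\log2$ zeros $v_l$ in $|v|\le\frac12$. Write $F=F(0)\,\tilde F\prod_l(1-v/v_l)$. Each linear factor has modulus at least $1$ on the unit circle, so $|\tilde F|\le e^A$. Also $\tilde F(0)=1$, and $\tilde F$ has no zero in $|v|\le\frac12$. Harnack's inequality gives $\log|\tilde F(v)|\ge-CA|v|$ for $|v|\le\frac14$. Finally, each zero contributes at most $\int_0^2\log\frac1{|1-s|}\frac{ds}s<\infty$ to the integral.

\medskip
\noindent\emph{Step 3: from $\lambda=0$ to $\lambda>0$.} Let $v_0=|\lambda_*/2|^{1/\nu}$. By \eqref{eq:commute} and Lemma \ref{lem:count}, $K_m(v^\nu)v^{-m}$ is holomorphic on $|v|\le v_0$. Its value at $0$ is $P_{j,\nu j}$ if $m=\nu j$, and zero if $\nu$ does not divide $m$. By Theorem \ref{thm:main} and the maximum principle, it is bounded by $C^{m+1}(m!)^{1/\nu}$. For $x\ge1$, the function
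\[
F_x(v)=\sum_m\frac{K_m(v^\nu)\,v^{-m}\,x^{m/\nu}}{\Gamma(1+m/a)}
\]
therefore satisfies
\[
|F_x|\le e^{Cx^\alpha},\qquad F_x(0)=f(x),\qquad F_x(v)=\hat K_a(x^{1/\nu}/v,\,v^\nu)\quad\text{for }v>0 .
\]
Let $\mathcal E_a$ be the Borel set of those $\lambda\in(0,1)$ for which \eqref{eq:growth} fails. Choose $x_l\to\infty$ with $x_l^{-\alpha}\log|f(x_l)|\to h_0$. If $0<v\le v_0$ and $v^\nu\in\mathcal E_a$, then
\[
\liminf_{l\to\infty}\ x_l^{-\alpha}\log^+\big|F_{x_l}(0)/F_{x_l}(v)\big|\ge h_0 .
\]
Fatou's lemma and \eqref{eq:jensen} bound the integral of $dv/v$ over those $v<v_0/4$ by $C/h_0$. Hence $\int_{\mathcal E_a}d\lambda/\lambda<\infty$. Since $a\nu/(\nu-a)>a$, the growth \eqref{eq:growth} excludes Borel summability in $1/N^a$.

\medskip
\noindent\emph{Step 4: no bounded interpolation.} Fix $\lambda\in(0,1)$ and suppose that a bounded holomorphic $F$ interpolates the two point function on a half plane. By Laplace inversion, $N^{-2}F(N)=\int_0^\infty e^{-N\zeta}b(\zeta)\,d\zeta$ for large $N$, with $b$ continuous and exponentially bounded. Let
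\[
\hat b(\zeta)=\sum_m\frac{K_m(\lambda)\,\zeta^{m+1}}{(m+1)!},
\]
so that $\hat b'=\hat K_1$. Fix $R>0$ and split this series at $m=N$. On $[0,R]$ the part $m\ge N$ is $O(e^{-cN\log N})$. So is the rest term of Theorem \ref{thm:main} with $r=N$. For $m<N$ we use
\[
\int_R^\infty e^{-N\zeta}\frac{\zeta^{m+1}}{(m+1)!}\,d\zeta\le e^{-NR/2}\Big(\frac2N\Big)^{m+2},\qquad\sum_{m<N}|K_m|\Big(\frac2N\Big)^m\le C .
\]
It follows that $\int_0^Re^{-N\zeta}(b-\hat b)\,d\zeta=O(e^{-NR/2})$ along the integers, and hence
\[
\int_0^{R/2}e^{N(R/2-\zeta)}\big(b(\zeta)-\hat b(\zeta)\big)\,d\zeta=O(1).
\]
The theorem on bounded moments \cite{Mik} states that a continuous function $\chi$ on $[0,L]$ vanishes if $\int_0^Le^{Ns}\chi(s)\,ds$ is bounded over the positive integers $N$. Thus $b=\hat b$ on $[0,R/2]$ for every $R$, and $\hat b$ is exponentially bounded on the positive axis. Its indicator of order $\nu/(\nu-1)$ is then nonpositive in that direction, and so is that of $\hat K_1$. This means that $\lambda\in\mathcal E_1$. \qed

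\end{document}
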